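\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\ub}{\bar u}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\Div}{\operatorname{div}}
\title{Cohesive dynamics and the Griffith equation of motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We ask whether Lipton's cohesive peridynamic model recovers the equation of motion of a crack front as the horizon tends to zero. We treat scalar displacements in two and three dimensions, and we reinforce the solid by a uniform distribution of parallel elastic plies of stiffness $\kappa>0$. For symmetric data we prove that the cohesive evolutions converge strongly to the solution of the dynamic Griffith problem, for as long as that solution is regular and its front is slower than the wave speed of the plies. Fronts may accelerate and, in three dimensions, be curved. The material has no weak plane, and nothing is assumed about which bonds soften. Any $\kappa>0$ is allowed, but the reinforcement cannot simply be dropped. For $\kappa=0$ we construct data, converging in energy, for which the limit crack stays at rest under an arbitrarily large energy release rate. The convergence proof combines the balance of energy and configurational momentum with a calibration in space-time.
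\end{abstract}

\section{Introduction}

The classical theory of dynamic brittle fracture couples the wave equation to an equation of motion for the crack front. This equation says that the energy flowing into the front, per unit of new crack area, equals the toughness $G_c$ \cite{Kostrov,Eshelby,Freund}. Peridynamics \cite{Silling} has no such equation. Each material point obeys Newton's law, and cracks appear where bonds give way. The two theories describe the same material only if the equation of motion reappears when the range $\eps$ of the bonds, called the horizon, tends to zero.

Lipton \cite{L14,L16} introduced a cohesive model scaled for this limit. Under additional hypotheses he showed that limits have bounded Griffith energy, satisfy an energy inequality, and solve the wave equation off the crack. These properties do not determine the motion. A crack that never moves has all of them.

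For a scalar displacement $u$ on $\R^d$, $d=2,3$, Lipton's energy is
\begin{equation}\label{PD}
PD^\eps(u)=\frac1\eps\iint f\big(\eps\, a(\xi)(D^\eps_\xi u)^2\big)\,d\nu(\xi)\,dx,
\qquad D^\eps_\xi u(x)=\frac{u(x+\eps\xi)-u(x)}{\eps}.
\end{equation}
Here $f$ is concave and bounded, and $d\nu=J(|\xi|)d\xi/\omega_d$, where $J$ is a bounded influence function on the unit ball and $\omega_d$ is the volume of that ball. Write $x=(x',z)$ with $z=x_d$. The choice $a=1/|\xi|$, $d=2$, is antiplane shear. The choice $a=\xi_d^2/|\xi|^3$ is the energy of \cite{L16} restricted to opening displacements $u\,e_d$. We study the dynamics generated by
\begin{equation}\label{Eeps}
E^\eps(u)=PD^\eps(u)+\frac\kappa2\int|\nabla'u|^2dx,\qquad \nabla'=\nabla_{x'} .
\end{equation}
The last term represents unbreakable plies parallel to $\{z=0\}$ and spread uniformly through the body. In antiplane shear $\kappa$ is their shear stiffness. In the opening mode they are inextensible membranes under tension $\kappa$. The plies offer no resistance to a crack parallel to them, and any number of such cracks may form at any height. Peridynamic models with separate fibre and matrix bonds are used for composites \cite{HHB}.

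Our main result, Theorem \ref{main}, is that for every $\kappa>0$ this dynamics converges to a running crack that obeys the classical equation of motion, with the toughness computed in \cite{L16}. It holds for data that are odd in $z$, as long as the classical solution is regular and its front is slower than $\sqrt{\kappa/\rho}$, where $\rho$ is the density. Theorem \ref{rest} shows why a modification of the model is needed. For $\kappa=0$, convergence of the data in energy puts no bound on the energy release rate of a crack at rest.

The closest earlier work is by Lipton and Jha. In \cite{LJ21} they obtain the wave equation outside a traction free running crack, with the crack length prescribed and the shape of the softening zone assumed. In \cite{LJ19,JL20} they obtain the kinetic relation from a power balance at the tip, again under hypotheses on the solutions near the tip. Lipton and Bhattacharya \cite{LB} recover the wave equation outside a flat crack for an irreversible model. Willis \cite{Willis} compared the Barenblatt and Griffith criteria for steady cracks. For the mathematics of sharp moving cracks see \cite{NS,CLT,DLT}. We know of no earlier derivation of the motion of a crack from a peridynamic initial value problem that is free of assumptions on its solutions.

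The proof borrows several ideas. An obstacle slower than all waves cannot radiate; this is Landau's criterion \cite{Landau}, and its failure is why lattice cracks do radiate \cite{Slepyan}. Energy estimates in a frame moving with a defect were used by Jerrard \cite{Jerrard}. Calibrations for free discontinuity problems, including those built from fields of extremals, are due to Alberti, Bouchitt\'e and Dal Maso \cite{ABD}. Relative energies built from calibrations are used for curvature flow in \cite{FLS}. The crack tip has no calibration for the full Mumford--Shah functional \cite{CP}. We show that a moving crack front does have one among odd displacements with horizontal jumps, and that it is generated by the translates of the solution itself.

Section \ref{s2} sets up the cohesive dynamics and Section \ref{s3} the Griffith problem. Section \ref{s4} states the balance laws obeyed by every limit, and Section \ref{s5} the results on crack motion. The proofs are in Section \ref{s6}.

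\section{Cohesive dynamics of a reinforced body}\label{s2}

We assume that $f\in C^2([0,\infty))$ is concave and nondecreasing, with
\[
f(0)=0,\quad f'(0)>0,\quad f_\infty=\lim_{s\to\infty}f(s)<\infty,\quad \sup_s s|f''(s)|<\infty .
\]
We rescale $t$ and $z$ and multiply the Lagrangian by a constant, so that $\rho=1$ and
\begin{equation}\label{norm}
2f'(0)\int a(\xi)(\xi\cdot p)^2d\nu+\kappa|p'|^2=|p|^2\qquad\text{for all }p\in\R^d .
\end{equation}
Then $0\le\kappa<1$, the speed of sound is $1$, and the wave speed of the plies is $\sqrt\kappa$. Besides \eqref{norm} we use only the following facts. The measure $\nu$ is finite, absolutely continuous and supported in a ball $\{|\xi|\le R\}$. The weight $a\in L^1(\nu)$ is positive almost everywhere. Both are invariant under $\xi_d\mapsto-\xi_d$.

Let $Q=(0,T)\times\R^d$. We call $\{z=0\}$ the plane. To each bond $(t,x,\xi)$ we attach
\[
D=D^\eps_\xi u^\eps,\qquad s=\eps aD^2,\qquad e=f(s)/\eps,\qquad F=\partial e/\partial D=2f'(s)aD .
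\]
Thus $\int\nabla PD^\eps(u^\eps)\phi\,dx=\iint F\,D^\eps_\xi\phi\,d\nu\,dx$. The cohesive dynamics is
\begin{equation}\label{eq}
u^\eps_{tt}-\kappa\Delta'u^\eps+\nabla PD^\eps(u^\eps)=b^\eps,\qquad u^\eps(0)=u_0^\eps,\quad u_t^\eps(0)=v_0^\eps ,
\end{equation}
where $u_0^\eps,v_0^\eps\in L^2$, $E^\eps(u_0^\eps)<\infty$ and $b^\eps\in L^1(0,T;L^2)$. Since $|\partial F/\partial D|\le Ca$, the map $\nabla PD^\eps$ is Lipschitz on $L^2$. Duhamel's formula gives a unique solution with $u^\eps,u_t^\eps,\sqrt\kappa\,\nabla'u^\eps\in C([0,T];L^2)$, and
\begin{equation}\label{bal}
\tfrac12\|u_t^\eps(t)\|^2+E^\eps(u^\eps(t))=\tfrac12\|v_0^\eps\|^2+E^\eps(u_0^\eps)+\int_0^t\!\!\int b^\eps u^\eps_t .
\end{equation}
Unmarked norms are those of $L^2(\R^d)$. By uniqueness, data that are odd in $z$ give an odd solution.

For $u\in GSBV(\R^d)$ \cite{AFP} with approximate gradient $\nabla u$, jump set $J_u$ and normal $n$, the Griffith energy is
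\[
E(u)=\frac12\int|\nabla u|^2dx+\int_{J_u}G(n)\,d\cH^{d-1},\qquad G(n)=f_\infty\int|\xi\cdot n|\,d\nu .
\]
We put $G_c=G(e_d)$. In the original units this is the toughness of \cite{L16}.

\begin{definition}{\bf Well prepared data.}
The data in \eqref{eq} are well prepared for $(u_0,v_0,b)$ if $u_0^\eps\to u_0$ and $v_0^\eps\to v_0$ in $L^2$, $b^\eps\to b$ in $L^1(0,T;L^2)$, and $E^\eps(u_0^\eps)\to E(u_0)<\infty$.
\end{definition}

We write $x_0=t$ and $\partial u=(u_t,\nabla u)$. Indices $i,j$ run over $0,\dots,d$, the index $\alpha$ runs over $0,\dots,d-1$, and repeated indices are summed. Raising an index changes the sign of the time component, and $\langle p,q\rangle=p^iq_i$. The symbol $|p|$ is the Euclidean norm, and $\Box=\partial_t^2-\Delta=-\partial_i\partial^i$.

\section{Griffith evolutions}\label{s3}

Let $\Gamma(t)$, $0\le t\le T$, be bounded open subsets of the plane whose boundaries are smooth and move smoothly with normal velocity $|V|<1$. We call $\partial\Gamma(t)$ the front, and the part of the plane outside $\overline{\Gamma(t)}$ the ligament. Let $d_\Gamma(t,x')$ be the signed distance to the front, positive on the ligament. Near the front put
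\[
\zeta=\frac{d_\Gamma}{\sqrt{1-V^2}},\qquad \zeta+iz=re^{i\theta},\quad 0\le\theta\le\pi ,
\]
with $V$ taken at the nearest point of the front. Let $\tau$ be coordinates along the front in space-time. We write $g=\cO(r^\beta)$ if $|\partial_\tau^k\partial^l_{\zeta,z}g|\le C_{kl}\,r^{\beta-l}$ for $z>0$ and all $k,l$. Set
\[
U=A_c\operatorname{Im}\sqrt{\zeta+iz},\qquad A_c^2=4G_c/\pi .
\]

\begin{definition}\label{griffith}{\bf Regular Griffith evolution.}
Let $\ub$ and $b$ be odd in $z$, with $\ub,\partial\ub,b\in C([0,T];L^2)$. Suppose that they are smooth for $z>0$, with each derivative bounded outside every neighborhood of the front. We call $\ub$ a regular Griffith evolution with crack $\Gamma$ and load $b$ if
\begin{enumerate}
\item $\Box\ub=b$ for $z>0$;
\item $\ub=b=0$ on the ligament, while $\ub\ne0$ and $\ub_z=0$ on the faces of $\Gamma(t)$;
\item near each point of the front, $\ub=\pm U+\cO(r^{3/2})$ and $b=\cO(r^{1/2})$.
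\end{enumerate}
\end{definition}

The third condition is the usual expansion at a moving front, and the value of $A_c$ is the equation of motion. Indeed, if $\ub_z\sim K_\Gamma/\sqrt{2\pi d_\Gamma}$ on the ligament, it says that
\begin{equation}\label{law}
\frac{K_\Gamma^2}{2\sqrt{1-V^2}}=G_c ,
\end{equation}
and the left side is the dynamic energy release rate \cite{Freund}. Bonds in \eqref{PD} can heal, so $V$ may have either sign.

We may replace $\zeta$ by any smooth function of $(t,x')$ that has the same sign and satisfies $\langle\partial\zeta,\partial\zeta\rangle=1$ on the front. Two such functions differ by a smooth multiple of $\zeta^2$, so $U$ changes by $\cO(r^{3/2})$.

The definition places no restriction on the motion of the front.

\begin{proposition}\label{exist}{\bf Every smooth motion occurs.}
For every $\Gamma$ as above and every $N$ there is a regular Griffith evolution with crack $\Gamma$ whose load is $\cO(r^N)$.
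\end{proposition}

\section{The small horizon limit of cohesive dynamics}\label{s4}

For a vector measure $X$ on $Q$ we say that $\Div X=Y$ with initial value $X_{\rm in}$ if
\[
-\int\partial_i\phi\,dX^i=\int\phi\,dY+\int\phi(0,\cdot)\,dX_{\rm in}\qquad\text{for all }\phi\in C^1_c([0,T)\times\R^d).
\]
The next theorem needs no symmetry and no regularity.

\begin{theorem}\label{laws}{\bf Balance laws for the limit.}
Let $\kappa>0$ and let the data be well prepared for $(u_0,v_0,b)$. Every sequence $\eps\to0$ has a subsequence along which $u^\eps\to u$ in $C([0,T];L^1_{loc})$. Here $u\in GSBV(Q)$, $\partial u\in L^2(Q)$, and $J_u$ has normal $e_d$. Put $\sigma=\cH^d\lfloor J_u$. There is a finite measure $\mu\ge0$ such that
\begin{equation}\label{dens}
\tfrac12|u^\eps_t|^2+\tfrac\kappa2|\nabla'u^\eps|^2+\int e\,d\nu\ \overset{*}{\rightharpoonup}\ \tfrac12|\partial u|^2+G_c\sigma+\mu ,
\end{equation}
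and the following hold.
\begin{enumerate}
\item[(a)] Let $T^i_\alpha=\delta^i_\alpha\big(\frac12\langle\partial u,\partial u\rangle+G_c\sigma\big)-\partial^iu\,\partial_\alpha u$. There are measures $M^i_\alpha$ with
\begin{equation}\label{M}
|M|\le C\mu,\qquad M^0_0=\mu,\qquad |(M^0_1,\dots,M^0_{d-1})|\le\mu/\sqrt\kappa ,
\end{equation}
such that $\Div(T_\alpha+M_\alpha)=b\,\partial_\alpha u$. The initial value is $T^0_\alpha$ evaluated on $(u_0,v_0)$.
\item[(b)] Let $\psi(t,x,v)$ be bounded, Lipschitz, and $C^1$ for $z\ne0$. Then, at $v=u$,
\[
\Div(\psi\,\partial^iu)_i=\partial^iu\,(\partial_i\psi+\psi_v\partial_iu)-b\psi+M_\psi,\qquad |M_\psi|\le C\|\psi_v\|_\infty\,\mu ,
\]
with initial value $-\psi(0,x,u_0)v_0$.
\end{enumerate}
\end{theorem}

The defect measure $\mu$ is the energy lost to small scales, in short waves or in damage that the limit does not see. Part (a) is the balance of energy for $\alpha=0$, and of configurational momentum for $\alpha\ge1$. The last bound in \eqref{M} makes the lost energy positive in every frame slower than $\sqrt\kappa$. Part (b) with $\psi=1$ is the wave equation.

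\section{Crack propagation in the small horizon limit}\label{s5}

\begin{theorem}\label{main}{\bf Convergence to the running Griffith crack.}
Let $\kappa>0$, and let $\ub$ be a regular Griffith evolution with $|V|<\sqrt\kappa$ on $[0,T]$. Let the data in \eqref{eq} be $(\ub(0),\ub_t(0),b)$, or any odd data that are well prepared for this triple. Then, as $\eps\to0$,
\[
\max_{0\le t\le T}\|u^\eps(t)-\ub(t)\|\to0,\qquad (u^\eps_t,\nabla'u^\eps)\to(\ub_t,\nabla'\ub)\ \text{ in }L^2(Q),
\]
and \eqref{dens} holds with $u=\ub$ and $\mu=0$. For every threshold $s_0>0$,
\begin{equation}\label{soft}
\frac{f_\infty}{\eps}\,\nu\{\xi:\ s(t,x,\xi)>s_0\}\,dx\,dt\ \overset{*}{\rightharpoonup}\ G_c\,\big(\cH^{d-1}\lfloor\Gamma(t)\big)\,dt .
\end{equation}
\end{theorem}

In particular, by \eqref{soft}, the bonds strained beyond the critical value concentrate on a crack whose front obeys \eqref{law}. The limit depends on $f$ only through $f'(0)$ and $f_\infty$. As the plies become stiff, $\kappa\to1$ and the admissible speeds fill the subsonic range.

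To see the role of the plies, let $d=2$, $\Gamma=(-1,1)$ and $G_*>0$. Choose a compactly supported odd function $w(x)$ that is smooth up to the plane away from the two tips. Require $w=0$ on the ligament, $w>0$ and $w_z=0$ on the upper face of $\Gamma$, and
\[
w=A_*\,r^{1/2}\sin(\theta/2)\ \text{ near each tip},\qquad A_*^2=4G_*/\pi .
\]
Put $b=-\Delta w$ off the plane. Then $w$ is an equilibrium with a traction free crack and energy release rate $G_*$, under a bounded load that vanishes near the tips.

\begin{theorem}\label{rest}{\bf Cracks at rest.}
\begin{enumerate}
\item[(a)] Let $\kappa>0$. If the data are well prepared for $(w,0,b)$ and $u^\eps\to w$ in $L^1_{loc}(Q)$ along some sequence, then $G_*=G_c$.
\item[(b)] Let $\kappa=0$. For every $G_*>0$ there are odd data, well prepared for $(w,0,b)$, such that $\max_t\|u^\eps(t)-w\|\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The data in (b) cut a vanishing hole around each tip, like the holes drilled to stop cracks. They depend on $\eps$ and are not uniformly bounded, so (b) does not contradict \cite{LJ19,JL20}. It shows that for $\kappa=0$ Griffith's criterion does not follow from convergence of the data in energy.
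\end{remark}

\section{Mathematical underpinnings and analysis}\label{s6}

Sections \ref{comp} and \ref{ballaw} prove Theorem \ref{laws}. Section \ref{rel} reduces Theorem \ref{main} to the existence of calibrations, which are constructed in Section \ref{cal}. The last two sections prove Theorem \ref{rest} and Proposition \ref{exist}.

\subsection{Compactness and the defect measure}\label{comp}

Call a bond elastic if $s\le\eps^{1/2}$, broken if $s>\eps^{-1/2}$, and intermediate otherwise. The indicator functions are $1_{el}$, $1_{br}$ and $1_{in}$, and we put $D^-=D1_{el}$. Concavity gives $f(s)\asymp\min(s,1)$ and $sf'(s)\le\min\{f(s),2f(s)-2f(s/2)\}$. Hence, with $o(1)$ uniform over bonds,
\begin{equation}\label{bonds}
\begin{aligned}
&e=(f'(0)+o(1))aD^2,\quad F=(2f'(0)+o(1))aD&&\text{on elastic bonds},\\
&\sqrt a\,|D|\le C\eps^{1/4}e,\quad e\ge c\,\eps^{-1/2}&&\text{on intermediate bonds},\\
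&e=(f_\infty+o(1))/\eps,\quad FD=o(1)e&&\text{on broken bonds},\\
&F^2/a\le2f'(0)FD\le4f'(0)e&&\text{on all bonds}.
\end{aligned}
\end{equation}
The next lemma is a version of Gobbino's lower bound \cite{Gobbino}. We prove it by the chain rule argument of \cite{AM}.

\begin{lemma}\label{structure}{\bf Compactness.}
Let $\kappa\ge0$, and suppose that $\|u^\eps(t)\|+\|u^\eps_t(t)\|+E^\eps(u^\eps(t))\le C$ on $[0,T]$. Along a subsequence, $u^\eps\to u$ in $C([0,T];L^1_{loc})$ with $u\in GSBV(Q)$. The normal $n$ to $J_u$ has no time component, and it is $\pm e_d$ if $\kappa>0$. Moreover
\[
D^-\rightharpoonup\xi\cdot\nabla u\ \text{ in }L^2(a\,d\nu\,dx\,dt),\qquad
\frac{f_\infty}\eps\int1_{br}\,d\nu\ \overset{*}{\rightharpoonup}\ \mathsf m\ge G(n)\,\cH^d\lfloor J_u .
\]
\end{lemma}

\begin{proof}
Fix a set $A$ of positive measure on which $a$ and the density of $\nu$ are bounded below. For $\xi\in A$ we have $\min(1,|v|)\le\eps+Cf(av^2/\eps)$. For a ball $B$ and fixed $t$ put $\omega_B(h)=\int_B\min(1,|u^\eps(x+h)-u^\eps(x)|)\,dx$. The energy bound gives $\int_A\omega_B(\eps\xi)d\xi\le C_B\eps$.

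If $|\xi_0|$ is small then $|A\cap(A+\xi_0)|\ge|A|/2$. Writing $\xi_0=\xi-(\xi-\xi_0)$ and averaging over this set gives $\omega_B(\eps\xi_0)\le C_B\eps$. Adding such steps gives $\omega_B(h)\le C_B(|h|+\eps)$ for $|h|\le1$. By the Kolmogorov--Riesz theorem the truncations of $u^\eps(t)$ are precompact in $L^1_{loc}$. The $L^2$ bound removes the truncation, and Ascoli's theorem gives the limit $u$. Clearly $u_t^\eps$ and $\sqrt\kappa\,\nabla'u^\eps$ converge weakly in $L^2(Q)$ to the corresponding distributional derivatives of $u$.

Pass to a subsequence along which $D^-\rightharpoonup g$ and $\mathsf m$ exists. Let $|\lambda(\xi)|\le1$, with $a$ bounded below on $\{\lambda\ne0\}$. Put $\xi_\lambda=\int\lambda\xi\,d\nu$ and $g_\lambda=\int\lambda g\,d\nu$. Let $\Phi$ be smooth with $\Phi'$ compactly supported. Then $\int\lambda D^\eps_\xi\Phi(u^\eps)\,d\nu$ converges to the distributional derivative $\xi_\lambda\cdot\mathbf D\Phi(u)$. On elastic bonds $\eps D\to0$ uniformly, so their contribution tends to $\Phi'(u)g_\lambda$. The contribution of intermediate bonds tends to zero by \eqref{bonds}. On broken bonds $|D^\eps_\xi\Phi(u^\eps)|\le\operatorname{osc}\Phi/\eps$. Therefore
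\begin{equation}\label{osc}
f_\infty\,|\xi_\lambda\cdot\mathbf D\Phi(u)-\Phi'(u)g_\lambda|\le(\operatorname{osc}\Phi)\,\mathsf m .
\end{equation}
The vectors $\xi_\lambda$ span $\R^d$, so $\Phi(u)\in BV_{loc}(Q)$.

Apply \eqref{osc} to $\sin(N\Phi)$ and $\cos(N\Phi)$. By the chain rule in $BV$ \cite[Theorem 3.96]{AFP}, the diffuse part of $\xi_\lambda\cdot\mathbf D\Phi(u)-\Phi'(u)g_\lambda$ has variation at most $C\mathsf m/N$. It therefore vanishes. Thus $u\in GSBV$ and $g=\xi\cdot\nabla u$. The jump part of \eqref{osc} reads
\[
f_\infty|\Phi(u^+)-\Phi(u^-)|\,|\xi_\lambda\cdot n|\,\cH^d\lfloor J_u\le(\operatorname{osc}\Phi)\,\mathsf m .
\]
Taking the supremum over suitable countable families of $\Phi$ and $\lambda$ gives the bound on $\mathsf m$. Finally, $n$ is orthogonal to every direction in which $u$ has a distributional derivative in $L^2$.
\end{proof}

Along a further subsequence define the nonnegative measures
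\begin{align*}
\mu_1&=\lim\Big(\tfrac12|u^\eps_t-u_t|^2+\tfrac\kappa2|\nabla'(u^\eps-u)|^2+f'(0)\int a\,(D^--\xi\cdot\nabla u)^2d\nu\Big),\\
\mu_2&=\lim\int e1_{in}\,d\nu,\qquad \mu_3=\mathsf m-G(n)\cH^d\lfloor J_u,\qquad \mu=\mu_1+\mu_2+\mu_3 .
\end{align*}
By \eqref{norm} and \eqref{bonds} we obtain \eqref{dens}, with $G(n)$ in place of $G_c$ when $\kappa=0$. These measures give mass at most $C|I|$ to $I\times\R^d$, so they do not charge time slices.

The lemma applies in particular to functions that do not depend on time. It then shows that on every open set the lower limit of the energy is at least the Griffith energy of the limit. For well prepared data the total energies converge, so the defect of $u_0^\eps$ is zero. Thus the initial energy densities converge, and $\sqrt\kappa\,\nabla'u_0^\eps$ converges in $L^2_{loc}$.

We also see that the fixed data of Theorem \ref{main} are well prepared. Indeed, the bonds with given $\xi$ that cross $\Gamma(0)$ have measure $\eps|\xi_d|\cH^{d-1}(\Gamma(0))$, and on them $e\le f_\infty/\eps$. On the other bonds use $e\le f'(0)aD^2$ and Jensen's inequality along the bond. This gives $E^\eps(\ub(0))\le E(\ub(0))$, and the lower bound gives convergence.

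\subsection{Balance laws for the limit}\label{ballaw}

We prove Theorem \ref{laws}. Lemma \ref{structure} applies by \eqref{bal}. Put $F^0=2f'(0)a\,\xi\cdot\nabla u$. By \eqref{bonds} the bonds that are not elastic have measure tending to zero, and
\begin{equation}\label{F}
F\rightharpoonup F^0\ \text{ in }L^2(a^{-1}d\nu\,dx\,dt),\qquad \lim\int|F-F^0|^2a^{-1}d\nu\le C\mu .
\end{equation}
Also $\int F^0\xi\,d\nu+\kappa(\nabla'u,0)=\nabla u$ by \eqref{norm}.

\emph{Proof of (a).} Let $\mathcal L^\eps=-\frac12|u^\eps_t|^2+\frac\kappa2|\nabla'u^\eps|^2+\int e\,d\nu$. Multiply \eqref{eq} by $\phi\,\partial_\alpha u^\eps$. This multiplier is in $L^2$ because $\kappa>0$, and the local terms are integrated by parts after mollifying in $x'$. For the nonlocal term use
\[
F\,D^\eps_\xi(\phi\,\partial_\alpha u^\eps)=\phi\,\partial_\alpha e+F\,\partial_\alpha u^\eps(x+\eps\xi)\,D^\eps_\xi\phi .
\]
The result is
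\begin{multline*}
-\int_Q\Big(\mathcal L^\eps\partial_\alpha\phi+\partial_\alpha u^\eps\,(u^\eps_t\phi_t-\kappa\nabla'u^\eps\cdot\nabla'\phi)-\int F\,\partial_\alpha u^\eps(x+\eps\xi)\,D^\eps_\xi\phi\,d\nu\Big)\\
=\int_Q\phi\,b^\eps\partial_\alpha u^\eps+\int_{t=0}\phi\,(\delta^0_\alpha\mathcal L^\eps+u^\eps_t\partial_\alpha u^\eps).
\end{multline*}
The right side converges because the data are well prepared. On the left, $D^\eps_\xi\phi\to\xi\cdot\nabla\phi$ uniformly, and $\mathcal L^\eps$ is the energy density minus $|u_t^\eps|^2$. Every other term is a product of two weakly convergent sequences. Its limit is the product of the weak limits plus the limit of the product of the deviations from them. The products of the weak limits, together with \eqref{dens}, give $T^i_\alpha$. We call the remainder $M^i_\alpha$.

A shift by $\eps\xi$ changes neither the weak limit of $\partial_\alpha u^\eps$ nor the limit of its squared deviation. So \eqref{F} and the Cauchy--Schwarz inequality give $|M|\le C\mu$. We have $M^0_0=\mu$ by \eqref{dens}. The vector $(M^0_\alpha)_{\alpha\ge1}$ is the limit of $(u^\eps_t-u_t)\nabla'(u^\eps-u)$, so its variation is at most $\mu_1/\sqrt\kappa$.

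\emph{Proof of (b).} Let $\chi=\phi\psi$ and test \eqref{eq} with $\chi(t,x,u^\eps)$. We have
\[
D^\eps_\xi[\chi(t,x,u^\eps)]=X^\eps+c^\eps D,\qquad c^\eps=\int_0^1\chi_v(t,x,u^\eps+\lambda\eps D)\,d\lambda ,
\]
where $X^\eps$ is the difference quotient of $\chi$ in $x$ at $v=u^\eps(x+\eps\xi)$. The functions $X^\eps$ and $c^\eps$ are bounded and supported in a fixed compact set. They converge in measure to $\xi\cdot\nabla_x\chi(t,x,u)$ and $\chi_v(t,x,u)$, and $|c^\eps|\le|\phi|\,\|\psi_v\|_\infty$.

The term $FX^\eps$ passes to the limit by \eqref{F}. For $c^\eps FD$ we use \eqref{bonds}. Broken bonds contribute nothing in the limit. Intermediate bonds contribute at most $2\|\psi_v\|_\infty\int|\phi|\,d\mu_2$. Elastic bonds contribute $\iint\chi_vF^0\,\xi\cdot\nabla u$, up to an error $C\|\psi_v\|_\infty\int|\phi|\,d\mu_1$. The terms containing $u^\eps_t$ and $\nabla'u^\eps$ are treated like the elastic bonds. The total error is linear in $\phi$ and bounded by $C\|\psi_v\|_\infty\int|\phi|\,d\mu$, and this defines $M_\psi$. \qed

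\subsection{The relative energy}\label{rel}

Let $\ub$ be as in Theorem \ref{main}, and fix $t_*\in[0,T)$ and $x_*\in\R^d$. Let $O=I\times B$, where $I$ is a neighborhood of $t_*$ in $[0,T]$ and $B$ is a ball about $x_*$. Consider a smooth divergence free field $Z=(1,Z',0)$ on $\overline O$ with $\max|Z'|<\sqrt\kappa$. We also write $Z$ for the derivative $Z^\alpha\partial_\alpha$.

Let $p=(p_i(t,x,v))$ be defined on $\overline O\times\R$, smooth up to the plane from either side, and zero for large $|v|$. Put
\[
S=\int_0^vp\,dv,\qquad \psi=Z^\alpha p_\alpha,\qquad \cD_i=\partial_i+p_i\partial_v,\qquad L=Z^\alpha\cD_\alpha .
\]
A jump consists of a point $(t,x)$ and two values $v^\pm$. When $z=0$ we require $v^+=-v^-\ne0$, as is the case for jumps of odd functions. We write $[g]=g(t,x',z+,v^+)-g(t,x',z-,v^-)$.

\begin{definition}{\bf Calibration.}
A calibration of $\ub$ in $O$ is a field $Z$ and a family $p=p^h$, $0<h<h_0$, as above, such that the following hold with $K$ independent of $h$.
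\begin{enumerate}
\item[(C1)] $\psi$ and $p(\cdot,\cdot,0)$ are continuous across the plane, and $|\psi_v|\le K$.
\item[(C2)] $|\cD_ip^i+b|+\sum_{i,j}|\cD_ip_j-\cD_jp_i|+|\psi-Z\ub|\le K(|v-\ub|+\sqrt h)$ for $z\ne0$.
\item[(C3)] $|S_d|+|LS_d|\le K$, and at every jump
\[
\limsup_{h\to0}\big(|[LS_d]|-K(G_c-[S_d])\big)\le0 .
\]
\item[(C4)] At $v=\ub$, the quantity $\int_B|\partial\ub-p|^2dx+\int_{B\cap\Gamma(t)}|G_c-[S_d]|\,d\cH^{d-1}$ is bounded, and it tends to zero with $h$ for each $t\in I$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{unique}{\bf Local uniqueness.}
Let $(u,\mu)$ be a limit from Theorem \ref{laws} for the data of Theorem \ref{main}. Suppose that $u=\ub$ and $\mu=0$ for $t<t_*$, and that $\ub$ has a calibration in $O$. Then $u=\ub$ and $\mu=0$ in a neighborhood of $(t_*,x_*)$, whose size depends only on $K$, $Z$ and the size of $O$.
\end{lemma}

\begin{proof}
Functions of $(t,x,v)$ are evaluated at $v=u$. Put $q=\partial u-p$ and $Z\cdot q=Z^\alpha q_\alpha$. Define, with derivatives taken at fixed $v$,
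\[
Y^i=\partial_j(Z^jS^i-Z^iS^j)+\psi p^i-\tfrac12Z^i\langle p,p\rangle .
\]
Direct differentiation gives $Y^d=LS_d$ and
\begin{equation}\label{Y}
\partial_vY^i=Lp^i-Z^i\cD_jp^j-p^j\partial_jZ^i+\psi_vp^i,\qquad \cD_iY^i=p^iZ^\alpha\cD_ip_\alpha .
\end{equation}
The chain rule for the distributional derivatives of $g(t,x,u)$ is
\begin{equation}\label{chain}
\mathbf D_i\,g=\cD_ig+g_vq_i+\delta_{id}[g]\,\sigma .
\end{equation}
For $i=d$ we use it only with $g=S_d$ and $g=Y^d$. No extra term arises on the plane. Indeed $u$ is odd, so its traces vanish there outside $J_u$, and $S_d$ and $Y^d$ are continuous at $v=0$ by (C1).

The current $\mathcal N^i=\mathbf D_j(Z^jS^i-Z^iS^j)$ has zero divergence. By \eqref{chain},
\[
\mathcal N^i-Y^i=p^i\,Z\cdot q-Z^i\big(\tfrac12\langle p,p\rangle+\langle p,q\rangle+[S_d]\sigma\big).
\]
The relative energy current is
\begin{align}
\mathcal R^i&=Z^\alpha(T^i_\alpha+M^i_\alpha)+\psi\,\partial^iu+\mathcal N^i-Y^i\nonumber\\
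&=Z^i\big(\tfrac12\langle q,q\rangle+(G_c-[S_d])\sigma\big)-q^i\,Z\cdot q+Z^\alpha M^i_\alpha .\label{R}
\end{align}
By Theorem \ref{laws}, the first two terms in the first line have divergence
\[
(p^i+q^i)(Z^\alpha\cD_ip_\alpha+\psi_vq_i-q_\alpha\partial_iZ^\alpha)+b\,Z\cdot q+\partial_iZ^\alpha M^i_\alpha+M_\psi .
\]
Subtract $\Div Y$, computed from \eqref{Y} and \eqref{chain}. We obtain
\begin{equation}\label{divR}
\begin{aligned}
\Div\mathcal R={}&(Z\cdot q)(\cD_jp^j+b)+q^iZ^\alpha(\cD_ip_\alpha-\cD_\alpha p_i)+\psi_v\langle q,q\rangle-q^iq_\alpha\partial_iZ^\alpha\\
&-[LS_d]\sigma+\partial_iZ^\alpha M^i_\alpha+M_\psi .
\end{aligned}
\end{equation}
The component $\mathcal N^0$ is a spatial divergence, and $u\in C([0,T];L^1_{loc})$. So the initial values of $\mathcal N$ and $Y$ are those computed from $\ub(0)$. The initial value of $\mathcal R$ is therefore the time component of \eqref{R} evaluated on $\ub$, with $M=0$.

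Put $j_h=\max\{G_c-[S_d],\,|[LS_d]|/K\}\ge0$. By (C3) and dominated convergence, $j_h-(G_c-[S_d])\to0$ in $L^1(\sigma)$. Set
\[
X=\mathcal R+\tfrac12Z(u-\ub)^2,\qquad H=\big(|q|^2+(u-\ub)^2\big)dx\,dt+j_h\sigma+\mu .
\]
The terms of $\mathcal R^0$ that are quadratic in $q$ equal $\frac12|q|^2+q_0Z'\cdot q'$, which is at least $\frac12(1-|Z'|)|q|^2$. By \eqref{M}, $Z^\alpha M^0_\alpha\ge(1-|Z'|/\sqrt\kappa)\mu$. Also $Z(u-\ub)=Z\cdot q+\psi-Z\ub$. With \eqref{divR}, (C1) and (C2) this gives
\[
X^0\ge cH,\qquad |X|+|\Div X|\le CH ,
\]
up to measures whose total mass tends to zero with $h$. The constants do not depend on $h$.

Take $N=4C/c$, a small $\delta>0$, and
\[
\phi=e^{-N(t-t_*)}\big(\delta^2-|x-x_*|^2-N\delta(t-t_*)\big)_+^2 .
\]
For $t\ge t_*$ we have $-\phi_t\ge\frac N2(\phi+|\nabla\phi|)$. If $t_*>0$, multiply $\phi$ by a cutoff in time that equals $1$ for $t\ge t_*$, so that its support lies in $O$. Test $\Div X$ with $\phi$. By (C4), the contribution of $t<t_*$, or of the initial value if $t_*=0$, tends to zero with $h$. Hence
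\[
c\int_{t>t_*}|\phi_t|\,dH\le C\int_{t>t_*}(\phi+|\nabla\phi|)\,dH+o(1)\le\frac c2\int_{t>t_*}|\phi_t|\,dH+o(1).
\]
Since $(u-\ub)^2$ and $\mu$ do not depend on $h$, they vanish where $\phi>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Section \ref{cal} provides a calibration near every point, with uniform constants for large $|x_*|$. Let $(u,\mu)$ be any limit. Let $t_*$ be the largest time such that $u=\ub$ and $\mu=0$ for $t<t_*$. If $t_*<T$, Lemma \ref{unique} and a covering argument extend both identities beyond $t_*$. So $t_*=T$. The limit is unique, and the whole family converges.

Integrating Theorem \ref{laws}(a) with $\alpha=0$ over space gives the energy balance for $\ub$. Comparison with \eqref{bal} shows that the total masses in \eqref{dens} converge, so no energy escapes to infinity. Since $\mu_1=0$, it follows that $u^\eps_t$ and $\nabla'u^\eps$ converge in $L^2(Q)$. Integration in time gives convergence in $C([0,T];L^2)$. Finally, \eqref{soft} follows from $\mu_2=\mu_3=0$, because $1/\eps\le e/f(s_0)$ on intermediate bonds with $s>s_0$.
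\end{proof}

\subsection{Construction of the calibrations}\label{cal}

Away from the front we take $Z=\partial_t$ and a field $p$, independent of $h$, with $p(t,x,\ub)=\partial\ub$. Differentiating this relation gives $\cD_ip_j=\partial_i\partial_j\ub$ at $v=\ub$, so (C2) follows from smoothness. Let $0\le\chi_0\le1$ be smooth and even, with $\chi_0(0)=1$ and small support.

\subsubsection{Points off the crack}
Take $p=\chi_0(v-\ub)\,\partial\ub$. It is continuous across the ligament. If the support of $\chi_0$ is small enough then $|S_d|\le G_c/4$, which gives (C3). Conditions (C1) and (C4) are clear. The constants are uniform for large $|x_*|$.

\subsubsection{Interior points of the crack}
Here and at the front we may assume, after a change of sign, that $\ub>0$ on the upper face. We define $p$ for $z>0$ as an odd function of $v$. We then extend $p_\alpha$ evenly and $p_d$ oddly in $z$. The continuity in (C1) is then automatic, and the conditions for $z<0$ follow by symmetry. At a jump on the plane, $[S_d]$ and $[LS_d]$ are twice the values at $z=0+$, $v=|v^+|$.

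Suppose that $\ub\ge3m>0$ on the upper half of $O$, and that $\chi_0$ is supported in $(-m,m)$. Let $0\le\vartheta\le1$ be smooth and even, with $\vartheta(0)=0$ and $\vartheta(v)=1$ for $|v|\ge m$. Take
\[
p=\big(\chi_0(v-\ub)-\chi_0(v+\ub)\big)\partial\ub+\tfrac12G_c\,\vartheta'(v)\,e_d .
\]
At $z=0+$ we have $\ub_z=0$. Hence $S_d=\frac12G_c\vartheta(v)$ and $LS_d=\frac12G_c\psi\vartheta'=0$ there. This gives (C4), and (C3) on the plane. Off the plane $|[S_d]|\le\frac34G_c$ if the support of $\chi_0$ is small, which gives the rest of (C3).

\subsubsection{Points of the front}
Rotate $x'=(x_1,y)$ so that the crack is locally $\{x_1<\ell(t,y)\}$, with $\nabla_y\ell=0$ at the given point. The variable $y$ is absent if $d=2$. Take
\[
Z=\partial_t+\ell_t\,\partial_1,\qquad \zeta=(x_1-\ell)/\Lambda,\qquad \Lambda=(1+|\nabla_y\ell|^2-\ell_t^2)^{1/2}.
\]
The field $Z$ is divergence free, and $|Z'|<\sqrt\kappa$ near the point. In the coordinates $(t,y,\zeta,z)$ it equals $\partial_t-(\Lambda_t/\Lambda)\zeta\partial_\zeta$. So it preserves the classes $\cO(r^\beta)$ and the boundary conditions on the ligament and on the crack.

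Write $\sqrt{\zeta+iz}=\gamma+i\eta$. Then
\begin{equation}\label{U}
U=A_c\eta,\quad U_\zeta=-\frac{A_c\eta}{2r},\quad U_z=\frac{A_c\gamma}{2r},\quad \gamma=\frac z{2\eta},\quad r=\gamma^2+\eta^2,\quad\zeta=\gamma^2-\eta^2 .
\end{equation}
If $g=\cO(r^\beta)$, integration in $\theta$ shows that
\begin{equation}\label{angle}
\begin{aligned}
|g|\le Cr^{\beta-1/2}U,\quad |g_\zeta|&\le Cr^{\beta-1/2}|U_\zeta|&&\text{if $g=0$ on the ligament},\\
|g_z|&\le Cr^{\beta-1/2}U_z&&\text{if $g_z=0$ on the crack}.
\end{aligned}
\end{equation}

\emph{Step 1. The field of translates.}
Let $0\le\chi\le1$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $(t,y)$ near the given point and all $\zeta\in\R$, $z\ge0$, define
\[
W=U+\chi(r/\delta)(\ub-U).
\]
The difference $W-U$ is $\cO(r^{3/2})$ uniformly in $\delta$, vanishes for $r\ge2\delta$, and satisfies both boundary conditions in \eqref{angle}. Therefore
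\begin{equation}\label{ratio}
\Big|\frac WU-1\Big|+\Big|\frac{W_\zeta}{U_\zeta}-1\Big|+\Big|\frac{W_z}{U_z}-1\Big|\le C\min(r,\delta).
\end{equation}
Fix $\delta$ so that the right side is at most $1/10$. Then shrink $O$ so that $W=\ub$ on its upper half.

For $z>0$ the map $x_1\mapsto W$ is a decreasing diffeomorphism of $\R$ onto $(0,\infty)$. Given $(t,y,z,v)$ with $v>0$, call the point $(t,x_1,y,z)$ at which $W=v$ the leaf point. Let $P(t,y,z,v)$ be the value of $\partial W$ there, and extend $P$ oddly in $v$. Thus $P$ is the gradient of the translate of $W$ that takes the value $v$.

The extension is smooth at $v=0$ for $z>0$. Indeed, for small $v$ the leaf point has $r>2\delta$, so there $W=U$ and $\eta=v/A_c$. By \eqref{U}, the functions $U_z$, $U_\zeta$ and $\zeta U_\zeta$ are odd polynomials in $\eta$ divided by $z^2+4\eta^4$. The gradient $\partial U$ is a combination of these with coefficients depending on $(t,y)$.

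With $m=1+\sup_O|\ub|$ we define, for $z>0$,
\[
p^h(t,x,v)=\chi(|v|/m)\,P(t,y,z+h,v).
\]
For $m\le v\le2m$ and bounded $z$, the leaf points stay in a compact set away from the front and the ligament. In this range $P$ is smooth up to $z=0$, and $P_d=0$ at $z=0$.

\emph{Step 2. Conditions (C1) and (C2).}
Form $\cD_i$ with $P$, and differentiate the relation $P(t,y,z,W)=\partial W$. This shows that $\cD_iP_j$ is $\partial_i\partial_jW$ at the leaf point, which is symmetric in $i,j$. Likewise $-\cD_iP^i$ and $Z^\alpha P_\alpha$ are the values at the leaf point of $g=\Box W$ and $g=ZW$.

Both functions $g$ are $\cO(r^{1/2})$ for all $r>0$; for $r\le\delta$ this uses $\Box W=b$. Both vanish on the ligament. For $\Box W$ note that $b=0$ gives $\ub_{zz}=0$ there, and hence $W_{zz}=0$. By \eqref{angle} and \eqref{ratio},
\[
|g|\le CW,\qquad |g_\zeta|\le C|W_\zeta| .
\]
So the value of $g$ at the leaf point, extended oddly, is a Lipschitz function of $v\in\R$, uniformly in $z$. At height $z+h$ it differs from $g(t,x)$ by at most
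\[
C|v-W(t,x+he_d)|+|g(t,x+he_d)-g(t,x)|\le C(|v-\ub|+\sqrt h),
\]
since $|W_z|+|g_z|\le Cz^{-1/2}$. This proves (C1) and (C2) for $|v|\le m$. For $|v|\ge m$ all terms are bounded and $|v-\ub|\ge1$.

\emph{Step 3. Condition (C3).}
This is where the equation of motion enters. For $v>0$ let $\Sigma=\int_0^vP_d\,dv$. Changing variables gives
\[
\Sigma=-\int_{x_1}^\infty W_z\,\partial_1W\,dx_1 ,
\]
where the lower limit is the leaf point. Since $Z$ commutes with $\partial_1$, with $\partial_z$ and with this integral, we also have, with $L$ formed from $P$,
\[
L\Sigma=-\int_{x_1}^\infty\big((ZW)_z\,\partial_1W+W_z\,\partial_1ZW\big)\,dx_1 .
\]
By \eqref{U}, $-U_zU_\zeta=G_cz/(2\pi r^2)$. With $U$ in place of $W$ the two integrals are therefore
\[
\frac{G_c}{2\pi}\theta\qquad\text{and}\qquad\frac{G_c}{2\pi}Z\theta=\frac{G_c}{2\pi}\frac{\Lambda_t}\Lambda\sin\theta\cos\theta ,
\]
where $\theta$ is the angle of the leaf point. Apply \eqref{angle} to $ZU$, $W-U$ and $Z(W-U)$. It shows that replacing $W$ by $U$ changes each integral by at most $C\int_\R\min(r,1)zr^{-2}d\zeta$. This is bounded and tends to zero with $z$.

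If $v>0$ is fixed and $z\to0$, then $\eta\asymp v$ and $\gamma\to0$ at the leaf point, so $\theta\to\pi$. Using also \eqref{ratio}, we find that $\Sigma$ increases with $v$ and
\begin{equation}\label{flux}
0\le\Sigma\le\tfrac34G_c,\qquad |L\Sigma|\le C,\qquad \lim_{z\to0}\Sigma=\tfrac12G_c,\qquad\lim_{z\to0}L\Sigma=0 .
\end{equation}
For $v\le m$, the functions $S_d$ and $LS_d$ are $\Sigma$ and $L\Sigma$ at height $z+h$. For $v>m$ they differ from their values at $v=m$ by $O(z+h)$, and still $0\le S_d\le\frac34G_c$. So off the plane $G_c-[S_d]\ge G_c/4$. On the plane $[S_d]\to G_c$ and $[LS_d]\to0$ as $h\to0$. This proves (C3) and the surface part of (C4).

\emph{Step 4. The rest of (C4).}
For $z>0$ we have $p^h(t,x,\ub)\to\partial\ub$ pointwise. At the leaf point of $(t,y,z+h,\ub(t,x))$ the value $\tilde\eta$ of $\eta$ is comparable to $\eta(t,x)$. Its value of $r$ is then
\[
\tilde r=\tilde\eta^2+(z+h)^2/(4\tilde\eta^2)\ge c\,r(t,x).
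\]
Since $|\partial W|\le C(r^{-1/2}+\eta)$, we get $|p^h(t,x,\ub)|\le Cr^{-1/2}$ on $O$. Dominated convergence gives (C4). This completes the construction, and with it the proof of Theorem \ref{main}.

\subsection{Cracks at rest}

\emph{Proof of Theorem \ref{rest}(a).} Apply Theorem \ref{laws} with $u=w$. For $\alpha=0$ it gives $\Div M_0=0$ with initial value zero. Integrating over space gives $\mu=0$, and so $M=0$. Now take $\alpha=1$. Let $\phi(x)$ equal $1$ near the right tip, with support so small that $b=0$ and $w=A_*r^{1/2}\sin(\theta/2)$ on it. Then
\[
G_c=G_c\int_\Gamma\partial_1\phi=-\int\big(\tfrac12|\nabla w|^2\partial_1\phi-\partial_1w\,\nabla w\cdot\nabla\phi\big)dx .
\]
The right side equals $\oint(\frac12|\nabla w|^2n_1-\partial_1w\,\partial_nw)$ over a small circle, which is $\pi A_*^2/4=G_*$. \qed

\medskip
\emph{Proof of Theorem \ref{rest}(b).}
\emph{Step 1. A crack with holes.} Let $\Omega$ be the complement of the closed discs of radius $\delta$ about the tips. Fix a radial cutoff $\chi$ that equals $1$ near $r=0$ and is supported where $w$ has its explicit form. In $\Omega$ define $w_\delta$ by adding $\delta A_*\chi(r)r^{-1/2}\sin(\theta/2)$ to $w$ at each tip. For small $\delta$ the normal derivative of $w_\delta$ vanishes on the circles. Put $b_\delta=-\Delta w_\delta$ off the plane, and extend $w_\delta$ and $b_\delta$ by zero to the discs. Let $E_\Omega$ be the Griffith energy in $\Omega$. As $\delta\to0$ we have $w_\delta\to w$ and $b_\delta\to b$ in $L^2$, and $E_\Omega(w_\delta)\to E(w)$.

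We claim that for every odd $u\in GSBV(\Omega)\cap L^2$ with finite energy,
\begin{equation}\label{static}
E_\Omega(u)-E_\Omega(w_\delta)-\int_\Omega b_\delta(u-w_\delta)\ge-C_\delta\int_\Omega(u-w_\delta)^2 .
\end{equation}
Let $v=u-w_\delta$, $\Omega^+=\Omega\cap\{z>0\}$ and $\mathcal G=\int_{J_u\cap\Omega^+}G(n)\,d\cH^1$. Let $\ell_{\rm op}$ be the length of the part of the ligament in $\Omega$ where the trace of $u$ is nonzero. Let $\ell_{\rm cl}$ be the length of the part of $\Gamma\cap\Omega$ where it is zero. Half of the left side of \eqref{static} equals
\begin{equation}\label{half}
\int_{\Omega^+}\big(\tfrac12|\nabla v|^2+\nabla w_\delta\cdot\nabla v-b_\delta v\big)+\mathcal G+\tfrac12G_c(\ell_{\rm op}-\ell_{\rm cl}).
\end{equation}
Let $v_m$ be $v$ truncated at $\pm m$. Since $\nabla w_\delta$ is bounded and $G(n)\ge c>0$, the Gauss--Green formula in $BV$ gives
\[
\int_{\Omega^+}(\nabla w_\delta\cdot\nabla v_m-b_\delta v_m)\ge-C_\delta\,m\,(\mathcal G+\ell_{\rm op}).
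\]
The same integral for $v-v_m$ is taken over $\{|v|>m\}$, a set of measure at most $m^{-2}\int v^2$. It is therefore at least $-\frac14\int|\nabla v|^2-C_{\delta,m}\int v^2$.

Next consider the vertical half lines above the set counted by $\ell_{\rm cl}$. Reflection symmetry of $\nu$ gives $G(n)\ge G_c|n_2|$. So the feet of the half lines that meet $J_u$ have total length at most $\mathcal G/G_c$. On almost every other half line $v\in H^1(0,\infty)$, and $c_\delta\le w_\delta(x_1,0+)^2\le2\int|vv_z|\,dz$. Hence
\[
\tfrac12G_c\,\ell_{\rm cl}\le\tfrac12\mathcal G+\tfrac14\int_{\Omega^+}|\nabla v|^2+C_\delta\int_{\Omega^+}v^2 .
\]
Inserting these bounds in \eqref{half} and taking $m$ small proves \eqref{static}.

\emph{Step 2. Cutting the holes with the initial data.} Fix $\delta$ and take $b^\eps=b_\delta$ and $v_0^\eps=0$. Let $u_0^\eps=\eps^{-1/2}\operatorname{sign}z$ on the two rings $\{\delta-R\eps<r<\delta\}$, and $u_0^\eps=w_\delta$ elsewhere. Let $\mathcal S$ be the set of bonds $(x,\xi)$ across which $u_0^\eps$ changes by at least $\frac12\eps^{-1/2}$. For small $\eps$ these bonds have an end in a ring, so $|\mathcal S|\le C\delta\eps$. Every other bond is unstretched or has both ends in $\Omega$. Since $w_\delta$ is piecewise smooth, dominated convergence gives
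\begin{equation}\label{initial}
PD^\eps(u_0^\eps)=E_\Omega(w_\delta)+f_\infty|\mathcal S|/\eps+o(1).
\end{equation}

Put $y_\eps(t)=\|u^\eps(t)-u_0^\eps\|^2$. The set where $|u^\eps(t)-u_0^\eps|\ge\frac18\eps^{-1/2}$ has measure at most $64\eps y_\eps(t)$. On bonds of $\mathcal S$ with no end in this set, $s\ge a/(16\eps^2)$. So at time $t$ the bonds of $\mathcal S$ carry energy at least $f_\infty|\mathcal S|/\eps-Cy_\eps(t)-o(1)$.

Take any sequence $\eps\to0$, let $y=\limsup y_\eps$, and fix $t$. Choose a subsequence that attains $\limsup\|u^\eps_t(t)\|$ and along which $u^\eps(t)\to u$ in $L^1_{loc}$. The bonds of $\mathcal S$ leave every compact subset of $\Omega$. By Section \ref{comp}, the other bonds carry energy at least $E_\Omega(u)$ in the limit. Now \eqref{bal}, \eqref{initial} and \eqref{static} give
\[
\tfrac12\limsup\|u^\eps_t(t)\|^2\le C_\delta\int_\Omega(u-w_\delta)^2+Cy(t)\le C_\delta\,y(t).
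\]
Since $y_\eps(t)\le T\int_0^t\|u^\eps_t\|^2$ and the integrand is bounded, Fatou's lemma gives $y(t)\le C_\delta\int_0^ty$. Thus $y=0$. The functions $\sqrt{y_\eps}$ are uniformly Lipschitz, so $y_\eps\to0$ uniformly.

Finally let $\delta=\delta(\eps)\to0$ slowly enough. The rings contribute $O(\delta)$ to $\|u_0^\eps\|^2$ and to \eqref{initial}. So the data are well prepared for $(w,0,b)$, and $\max_t\|u^\eps(t)-w\|\to0$. \qed

\subsection{Existence of Griffith evolutions}

We prove Proposition \ref{exist}. Put $\omega=\zeta+iz$. For $k\in\mathbb Z$ let $\mathcal P_k$ consist of the finite sums of the functions $\operatorname{Im}(\omega^{k+1/2-j}\bar\omega^{\,j})$, $j=0,1,2,\dots$, with smooth real coefficients depending on $\tau$. These functions are $\cO(r^{k+1/2})$. They are smooth and odd across the ligament, and their $z$ derivatives vanish on the crack.

Multiplication by $\zeta$ raises $k$ by one, and $\partial_\zeta$ lowers it by one. The operator $\partial_\zeta^2+\partial_z^2=4\partial_\omega\partial_{\bar\omega}$ maps $\mathcal P_k$ onto $\mathcal P_{k-2}$, because the exponents of $\omega$ are not integers. Since $\langle\partial\zeta,\partial\zeta\rangle=1$ on the front, Taylor expansion in $\zeta$ shows that $\Box+\partial_\zeta^2+\partial_z^2$ maps $\mathcal P_k$ into $\mathcal P_{k-1}+\mathcal P_k+\cdots$, up to a remainder of any desired order. Starting from $U\in\mathcal P_0$, we can thus choose $U_k\in\mathcal P_k$ successively so that $\widetilde U=U+U_1+\dots+U_{N+1}$ satisfies $\Box\widetilde U=\cO(r^{N+1/2})$.

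With the cutoff $\chi$ of Section \ref{cal} and a small $\delta$, put
\[
\ub=\chi(r/\delta)\,\widetilde U+\big(1-\chi(r/\delta)\big)\,\chi(4z/\delta)\,1_{\Gamma(t)}(x')\qquad\text{for }z>0 ,
\]
where $\chi(r/\delta)$ is extended by zero away from the front. Let $b=\Box\ub$, and extend $\ub$ and $b$ oddly. All conditions of Definition \ref{griffith} hold. \qed

\section{Conclusions}

For a cohesive solid with parallel plies, the equation of motion of a crack front follows from Newton's law. No description of the process zone is needed. The plies bound the momentum of small scale motion by its energy, and the two conservation laws then prevent a front slower than $\sqrt\kappa$ from producing such motion. Without the plies, a change in the data of vanishing energy can hold an overloaded crack at rest.

The convergence theorem is limited to scalar displacements, odd data and regular Griffith evolutions. It does not cover the full vector model, irreversible bonds, or fronts faster than $\sqrt\kappa$. We also do not identify the limit of the unreinforced model for a fixed sharp initial crack. Theorem \ref{rest} shows that a derivation of Griffith's criterion in that case would have to use more than convergence of the data in energy.

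\end{document}
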